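# Maximal passive scalar intermittency in compressible flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** The compressible Kraichnan model of tracer advection is studied in the direct cascade regime, without expanding in the velocity roughness $\xi$ or in the dimension $d$. The structure function exponents are shown to obey $|\zeta_p-\zeta_2|\le |p-2|D$ for all real $p\ge1$, where $D=(d-\xi^2\wp)/(1+\xi\wp)$ and $\wp$ is the degree of compressibility. This proves anomalous scaling in an explicit range of parameters, with a lower bound on the anomaly that increases with $\wp$. As $\wp$ approaches the collapse threshold $d/\xi^2$, the exponents of all orders $p>0$ tend to the most intermittent values allowed, $\min\{p(2-\xi/2),\,2-\xi\}$ for smooth forcing. At low orders this limit is reached before the threshold. The direct cascade thus contains a phase whose low-order exponents are known exactly, depend on the forcing, and describe a tracer that is flat at almost every point.

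&nbsp;

The Kraichnan model [1], in which a passive scalar is advected by a Gaussian velocity that is white in time and rough in space, is the standard testing ground for theories of intermittency. Its anomalous exponents have been computed by expansions in $\xi$ and in $1/d$ [2]. Proofs are scarcer. The second-order theory is now rigorous [3]. Anomalous regularity thresholds are known for the unforced incompressible model with rough initial data, by an argument that does not cover the forced scalar [4]. Anomalous exponents have also been established, in a perturbative regime, for steady incompressible flows [5].

For compressible velocities, Gawędzki and Vergassola [6] found a transition at $\wp_c=d/\xi^2$. Above it, trajectories merge for good and the statistics of tracer differences reduce to a two-particle problem. Below it, trajectories keep splitting and the tracer energy cascades to small scales. In this direct cascade regime the exponents are known to second order in $\xi$ [6,7]. Celani, Lanotte and Mazzino [8] went beyond perturbation theory numerically. For $d=3$ and $\xi=0.75,\,1.1$ they found that the anomaly $2\zeta_2-\zeta_4$ grows with $\wp$, and they attributed the growth to the slower separation of trajectories. We know of no published proof of anomalous scaling for the forced tracer in this regime.

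Here we turn their explanation into an inequality and determine where the enhancement ends. When the flow is compressible enough, two trajectories meet, although they split again at once. After meeting they are statistically indistinguishable in the given velocity field, so they add nothing more to the tracer difference. This makes the low-order moments of the difference small. Since the second moment is fixed by the energy flux, the high-order moments must be large.

The tracer obeys
$$\partial_t\theta+\mathbf v\cdot\nabla\theta=\kappa\nabla^2\theta+f \tag{1}$$
in dimension $d\ge2$, in the limit $\kappa\to0$. The velocity and the forcing are independent, centered, Gaussian and white in time. The spatial covariance of the velocity is $d^0_{ij}-d_{ij}(\mathbf r)$, with
$$d_{ij}(\mathbf r)=r^\xi\Big\{[A+(d+\xi-1)B]\,\delta_{ij}+\xi(A-B)\frac{r_ir_j}{r^2}\Big\},\qquad 0<\xi<2, \tag{2}$$
and $\wp=A/[A+(d-1)B]\in[0,1]$. We assume $\wp<\wp_c$ and set
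$$\gamma=2-\xi,\qquad D=\frac{d-\xi^2\wp}{1+\xi\wp}>0,\qquad \beta=\frac D\gamma . \tag{3}$$

The forcing has a homogeneous, isotropic covariance $\chi$ with
$$\phi(r)^2\equiv2[\chi(0)-\chi(r)]\sim \text{const}\cdot r^{2\sigma}\quad(r\to0),\qquad \min(\gamma,1)\le\sigma\le1 . \tag{4}$$
The usual smooth forcing has $\sigma=1$. We write $H=\sigma+\gamma/2$ and $\nu=2\sigma/\gamma>1$. The tracer starts from zero and is forced for a time $\tau$, which is finite unless stated otherwise. The stationary state is $\tau=\infty$.

We take as the definition of the limit $\kappa\to0$ its standard Lagrangian description [6,9,10]. It is constructed rigorously in [10] for velocities with a large-scale cutoff. Like [6,8], we use the exactly self-similar covariance (2), and only relative positions will matter. The description has three parts.

(a) In a given velocity field, the backward trajectories form a Markov process. Its transition kernels are stationary in time and independent over disjoint time intervals. A *particle* is a trajectory drawn from these kernels, and different particles are independent at fixed $\mathbf v$.

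(b) After averaging over $\mathbf v$, any finite set of particles is a continuous strong Markov process, whose transition law is invariant under relabeling.

(c) The distance $R_t$ between two particles has generator proportional to $r^{\xi-a}\partial_r r^a\partial_r$, with $a=D+\xi-1$, and is instantaneously reflected at zero.

With a suitable unit of time, (c) says that $u_t=R_t^\gamma$ is a squared Bessel process up to a factor 2:
$$du_t=\beta\,dt+\sqrt{2u_t}\,dW_t . \tag{5}$$
Thus $Eu_t=u_0+\beta t$, and $D$ measures the rate of Richardson separation.

We shall use three standard facts about (5) [11]. First, $u_t/t$ has the Gamma law of shape $\beta+n$, where $n$ is Poisson with mean $u_0/t$. Second, for $m\ge1$,
$$E\sup_{s\le t}u_s^m\le C_m(u_0+t)^m,\qquad E\sup_{s\le t}|u_s-u_0|^{2m}\le C_m[t(u_0+t)]^m, \tag{6}$$
with constants that are uniform for $\beta\le1$. Third, let $T$ be the first time at which the two particles meet. If $\beta<1$, then $u_0/T$ has the Gamma law of shape $1-\beta$, and $u_{t\wedge T}^{1-\beta}$ is a martingale. Hence
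$$P(T>t)\le2\,(u_0/t)^{1-\beta},\qquad P\Big(\sup_{t<T}R_t>z\Big)\le(R_0/z)^{\gamma-D}. \tag{7}$$

Let $X,Y$ be particles started at $\mathbf x,\mathbf y$, and put $r=|\mathbf x-\mathbf y|$ and $u_0=r^\gamma$. Denote by $E_v$ and $P_v$ averages over particles at fixed velocity. Let $\mu_t=E_v[\delta_{X_t}-\delta_{Y_t}]$, and define the seminorm $\|\mu\|^2=\iint\chi(|\mathbf z-\mathbf z'|)\,\mu(d\mathbf z)\mu(d\mathbf z')$. At fixed velocity the difference $\theta(\mathbf x)-\theta(\mathbf y)$ is Gaussian, so
$$S_p(r)\equiv\langle|\theta(\mathbf x)-\theta(\mathbf y)|^p\rangle=c_p\,E\,Q^{p/2},\qquad Q=\int_0^\tau\|\mu_t\|^2dt, \tag{8}$$
where $c_p$ is the $p$th absolute moment of a standard Gaussian.

Below, $c$ and $C$ are positive constants independent of $r$. The symbol $\zeta_p$ stands for any limit point of $\ln S_p(r)/\ln r$ as $r\to0$.

**Theorem 1.** *For all $\wp<\wp_c$ and small $r$,*
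$$\begin{aligned}c\,r^{\gamma}&\le S_p(r)\le C\,r^{\gamma-(2-p)D}&&(1\le p\le2),\\ c\,r^{\gamma+(p-2)D}&\le S_p(r)\le C\,r^{\gamma}&&(p\ge2).\end{aligned} \tag{9}$$
*In particular $|\zeta_p-\gamma|\le|p-2|D$ for all $p\ge1$. The lower bounds in (9) also hold in the stationary state.*

**Theorem 2.** *Let $d=2$ or $3$ and $\sqrt d\le\xi<2$, so that $\wp_c\le1$. For every $p_0\in(0,\gamma/H)$ there is $\wp_0<\wp_c$ such that, for $\wp_0<\wp<\wp_c$ and small $r$,*
$$c\,r^{pH}\le S_p(r)\le C\,r^{pH}\qquad(0<p\le p_0). \tag{10}$$
*This holds both for finite $\tau$ and in the stationary state. Moreover, for finite $\tau$ and every $p>0$,*
$$\lim_{\wp\uparrow\wp_c}\zeta_p=\min\{pH,\gamma\}. \tag{11}$$

The method rests on the cancellation of particles that have met. We claim that, almost surely,
$$\mu_t=E_v[\delta_{X_t}-\delta_{Y_t};\,T>t]. \tag{12}$$
For a bounded function $h$, put $I=[h(X_t)-h(Y_t)]\,\mathbf 1_{T\le t}$. Let $I'$ be the same quantity for a second pair of particles started at $\mathbf x,\mathbf y$. Then $E(E_vI)^2=E[II']$. By (b), exchanging the paths of $X$ and $Y$ after time $T$ preserves the law of the four particles. The exchange reverses the sign of $I$ and leaves $I'$ unchanged. Therefore $E[II']=0$, which gives (12).

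Since $\|\delta_{\mathbf z}-\delta_{\mathbf z'}\|=\phi(|\mathbf z-\mathbf z'|)$, the triangle inequality yields
$$\|\mu_t\|\le E_v[\phi(R_t);\,T>t]. \tag{13}$$

We next recover the known second-order law [6] in the form needed here. Put $g(u)=\phi(u^{1/\gamma})^2$, so that $g(u)\le C\min(1,u^\nu)\le Cu$. Let $g_n(t)$ be the mean of $g$ under the Gamma law of shape $\beta+n$ and scale $t$. Expanding the square in $\|\mu_t\|^2$ gives
$$E\|\mu_t\|^2=E_{u_0}g(u_t)-E_0\,g(u_t)=e^{-u_0/t}\sum_{n\ge1}\frac{(u_0/t)^n}{n!}\,[g_n(t)-g_0(t)]. \tag{14}$$
Because $g_n(t)\le Ct(\beta+n)$, this nonnegative quantity is at most $Cu_0$, uniformly in $t$. Divided by $u_0$, it tends to $(g_1-g_0)/t$ as $u_0\to0$. Differentiating the Gamma density shows that $(g_1-g_0)/t=g_0'/\beta$. By dominated convergence,
$$S_2(r)\sim\beta^{-1}g_0(\tau)\,r^\gamma,\qquad g_0(\tau)>0 . \tag{15}$$
Also $Q\le4\chi(0)\tau$, so that
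$$S_{p'}\le C\,S_p\qquad(p'\ge p>0). \tag{16}$$

We can now prove Theorem 1. Suppose first that $\beta<1$. By (13),
$$\sqrt Q\le\sqrt\tau\,E_v\sup_{t<T}\phi(R_t).$$
Using $\phi(R)\le C\min(1,R^\sigma)$ and the second bound in (7), we obtain
$$S_1(r)\le C\int_0^1z^{\sigma-1}(r/z)^{\gamma-D}\,dz\le C\,r^{\gamma-D}. \tag{17}$$
The integral converges because $\gamma-D=1-a<\min(\gamma,1)\le\sigma$. Here we used $a\ge(d-1)/(1+\xi)>0$. If $\beta\ge1$, then $\gamma-D\le0$ and (17) is trivial.

Hölder's inequality gives
$$S_p\le S_1^{2-p}S_2^{p-1}\quad(1\le p\le2),\qquad S_2^{p-1}\le S_1^{p-2}S_p\quad(p\ge2).$$
Together with (15) and (17), these are the two bounds in (9) that contain $D$. The other two follow from (15) and (16). Since $Q$ increases with $\tau$, the lower bounds persist at $\tau=\infty$, where $S_p$ may be infinite. This proves Theorem 1.

The lower bound in (10) comes from the first turnover time and holds for all $\wp<\wp_c$. Let $Q_0=\int_0^{u_0}\|\mu_t\|^2dt$. Rescale $u$ and $t$ by $u_0$ in (14), and use (4) and (6). This gives
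$$\frac{EQ_0}{r^{2H}}\longrightarrow\text{const}\cdot\int_0^1\big(E_1u_s^\nu-E_0u_s^\nu\big)\,ds>0,$$
where positivity follows from the Poisson–Gamma representation. By (13) and (6),
$$EQ_0^2\le u_0\int_0^{u_0}E\,\phi(R_t)^4\,dt\le Cr^{4H}.$$
The Paley–Zygmund inequality then shows that $Q_0\ge cr^{2H}$ with probability at least $c$. Hence, for all $p>0$,
$$S_p(r)\ge c\,r^{pH}. \tag{18}$$

The upper bound is harder. It needs fractional moments of the probability of not having met at fixed velocity, which the two-particle law does not determine. We estimate them in three steps.

In these steps $\beta\le1/2$, and *distance* means $|\mathbf z-\mathbf z'|^\gamma$. This obeys the triangle inequality, since $\gamma<1$ under the hypotheses of Theorem 2. For a measure $\pi$ on initial pairs $(\mathbf x,\mathbf y)$, set
$$q_t(\pi)=\int P_v(T>t)\,d\pi .$$
We say that $\pi$ has *size* at most $s$ if both points of each pair lie within distance $s$ of one common center.

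The first step shows that arbitrarily many particles become linked by meetings in a bounded time. Let $Z_0,\dots,Z_n$ start within distance 1 of the initial position of $Z_0$. Let $\mathcal G_t$ be the graph in which two labels are joined if the particles have met by time $t$. Then
$$P(\mathcal G_t\text{ is disconnected})\le C_0\,t^{-(1-\beta)}, \tag{19}$$
where $C_0$ depends only on $d$ and $\xi$.

To prove this, put $\alpha=d/\gamma$. A ball of radius 2 can be cut into at most $M2^{\alpha k}$ cells of diameter at most $2^{-k}$, with $M=M(d,\xi)$. Choose $k_0\ge1$ with $n\le M2^{\alpha k_0}$, and put $K=2^{2\alpha+4}$ and $\varrho_k=1+1/(k+1)$. We run consecutive stages $k=k_0,k_0-1,\dots,1$, where stage $k$ lasts $K2^{-k}$. Initially $Z_1,\dots,Z_n$ are *active*.

At the start of stage $k$ there are $N_k$ active particles, all within $\varrho_k$ of $Z_0$. Cut the ball of radius 2 around $Z_0$ into cells as above, and choose one active particle as leader in each occupied cell. During the stage, an active particle is *set aside* as soon as its distance from $Z_0$ reaches $\varrho_{k-1}$. At the end of the stage, each remaining non-leader that has met its leader is *discarded*. The other particles stay active.

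By (7), a non-leader misses its leader with probability at most $2K^{-1/2}=2^{-\alpha-1}$. Therefore
$$EN_{k-1}\le M2^{\alpha k}+2^{-\alpha-1}EN_k,$$
and by induction $EN_k\le2^{\alpha+1}M\,2^{\alpha k}$ for $0\le k\le k_0$.

To be set aside in stage $k$, a particle must change its distance from $Z_0$ by at least $1/[k(k+1)]$. By (6), this has probability at most $C_m(k^42^{-k})^m$. Take $m>\alpha$ and sum over $k$. The expected number of particles ever set aside is then bounded independently of $n$ and $\beta$, and so is $EN_0$.

Call a particle a *root* if it is set aside or is still active after stage 1. A leader is never discarded in the stage in which it leads, so each of $Z_1,\dots,Z_n$ is connected to a root by a chain of meetings. A particle becomes a root at a stopping time not exceeding $K$, within distance 2 of $Z_0$. By (b) and (7), it then fails to meet $Z_0$ by time $t\ge2K$ with probability at most $2(4/t)^{1-\beta}$. Multiplying by the expected number of roots proves (19) for $t\ge2K$. Enlarging $C_0$ covers smaller $t$.

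The second step uses the slowness of separation at small $\beta$. Fix $0<p\le1$ and $\Theta\ge2$, and put $C_1=4C_0+1$. We claim that for all sufficiently small $\beta$, every $s>0$ and every probability measure $\pi$ of size at most $s$,
$$E\,q_{\Theta s}(\pi)^p\le C_1/\Theta . \tag{20}$$
Equation (5) is invariant under a common rescaling of $u$ and $t$, so it suffices to give the argument for $s=1$.

Put $t=\Theta-1$ and let $0<\epsilon\le1/3$. Start $Z_0$ at the center of $\pi$, and start $Z_1,\dots,Z_n$ on an $\epsilon^2$-net of the unit ball around it. The number $n$ does not depend on $\beta$ or $\pi$. Start $(X,Y)$ from $\pi$. At fixed velocity this pair is independent of the $Z_i$, so Jensen's inequality gives
$$E\,q_\Theta(\pi)^p\le P(\mathcal G_t\text{ disconnected})+P(\mathcal G_t\text{ connected},\,T>\Theta)^p . \tag{21}$$
By (19), the first term is at most $4C_0/\Theta$ once $t^\beta\le2$.

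For the second term we apply Markov's inequality to (5). The probability that two given particles have met and yet are more than $\epsilon/n$ apart at time $t$ is at most $n\beta t/\epsilon$. There are at most $n^2$ pairs among the $Z_i$. So, outside an event of probability $n^3\beta t/\epsilon$, connectedness of $\mathcal G_t$ puts all the $Z_i$ within $\epsilon$ of each other at time $t$.

The particle $X$ starts within $\epsilon^2$ of some $Z_i$. It is within $\epsilon$ of that particle at time $t$, except with probability $(\epsilon^2+\beta t)/\epsilon$. The same holds for $Y$. When none of these exceptions occurs, $X_t$ and $Y_t$ are within $3\epsilon$, and (7) applies to the last unit of time. Altogether,
$$P(\mathcal G_t\text{ connected},\,T>\Theta)\le2\epsilon+2\sqrt{3\epsilon}+(n^3+2)\,\beta t/\epsilon .$$
Choosing first $\epsilon$ and then $\beta$ small makes this less than $\Theta^{-1/p}$, which proves (20).

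The third step iterates (20) over scales. Fix $0<p\le1$ and $0<\lambda<1$. We claim that for all sufficiently small $\beta$, a single pair at initial distance $u_0$ satisfies
$$E\,q_t^p\le C\,(u_0/t)^\lambda\qquad(t>0). \tag{22}$$
Let $F(x)\le1$ be the supremum of $E\,q_t(\pi)^p$ over $t>0$ and over probability measures $\pi$ of size at most $xt$. Take $x\le1/(2\Theta)$ and such a pair $(t,\pi)$. Put $t_1=\Theta xt\le t/2$, and start one more particle $Z$ at the center of $\pi$.

At fixed velocity, consider the law of $(X_{t_1},Y_{t_1})$ restricted to $T>t_1$. Split it according to $w$, the larger of the distances of $X_{t_1}$ and $Y_{t_1}$ from $Z_{t_1}$. Given $\Lambda\ge1$, piece $0$ has $w\le\Lambda t_1$, and piece $j\ge1$ has $2^{j-1}\Lambda t_1<w\le2^j\Lambda t_1$. Let $m_j$ be the mass of piece $j$. By (20), and by (6) with Jensen's inequality,
$$Em_0^p\le C_1/\Theta,\qquad Em_j^p\le C_m(2^j\Lambda)^{-mp}\quad(j\ge1).$$

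Piece $j$ has size at most $2^{j+1}\Lambda\Theta x\,(t-t_1)$. By (a), it is independent of the kernels after $t_1$. The Markov property at fixed velocity and the subadditivity of $y\mapsto y^p$ therefore give
$$F(x)\le\frac{C_1}\Theta F(2\Lambda\Theta x)+C_m\sum_{j\ge1}(2^j\Lambda)^{-mp}\,F(2^{j+1}\Lambda\Theta x). \tag{23}$$

Choose $\eta>0$ with $(1+\eta)\lambda<1$. Put $\Lambda=\Theta^\eta$ and take $mp\ge\max(2,1/\eta)$. Substituting $y^\lambda$ for $F(y)$ in the right side of (23) gives at most $C\,\Theta^{(1+\eta)\lambda-1}x^\lambda$, with $C$ independent of $\Theta$ and $\beta$. Fix $\Theta$ so large that this is at most $x^\lambda$, and then take $\beta$ small enough for (20).

The bound $F(x)\le(2\Theta x)^\lambda$ is trivial for $x\ge1/(2\Theta)$. The right side of (23) involves only arguments of at least $2x$, so induction over dyadic ranges extends the bound to all $x>0$. This proves (22).

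We now complete the proof of Theorem 2. Take $p=p_0$, which is less than 1, and choose $\lambda$ with $pH/\gamma<\lambda<1$. Since $\beta\to0$ as $\wp\uparrow\wp_c$, the estimate (22) holds on some interval $\wp_0<\wp<\wp_c$.

Let $t\ge u_0$ and $u^*=\sup_{s\le2t}u_s$. For $t\le s\le2t$ and any $\Lambda\ge1$, (13) gives
$$\|\mu_s\|\le C(\Lambda t)^{\nu/2}q_t+C\,E_v\big[(u^*)^{\nu/2};\,u^*>\Lambda t\big].$$
By (6), the last term has mean at most $C_mt^{\nu/2}\Lambda^{-m}$, for any $m$. Take $t=2^ku_0$ and $\Lambda=2^{\eta' k}$ with $\eta'>0$. Using $(1+\nu)/2=H/\gamma$, (22) and Jensen's inequality, we obtain
$$E\Big(\int_t^{2t}\|\mu_s\|^2ds\Big)^{p/2}\le C\,r^{pH}\,2^{kpH/\gamma}\Big[2^{-k(\lambda-\eta'p\nu/2)}+2^{-k\eta'mp}\Big]. \tag{24}$$

For small $\eta'$ and large $m$, this is summable over $k\ge0$. The initial time interval contributes $EQ_0^{p/2}\le(EQ_0)^{p/2}\le Cr^{pH}$. By subadditivity, $S_{p_0}\le Cr^{p_0H}$ uniformly in $\tau\le\infty$. Jensen's inequality extends this bound to $p<p_0$, and with (18) we have (10).

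The limit (11) for $p<\gamma/H$ follows from (10). For $\gamma/H\le p\le2$, (10), (15) and (16) give $p_0H\le\zeta_p\le\gamma$, and $p_0H$ can be taken arbitrarily close to $\gamma$. For $p>2$, it follows from Theorem 1, since $D\to0$. This proves Theorem 2.

Several ingredients of the method have precedents. Identity (12) is a coupling argument, and is a form of the representation of the diffusive flow as a filtered coalescing flow due to Le Jan and Raimond [10]. In one dimension the counterpart of (17) reflects the fact that the tracer gradient is a conserved density [12]. Interpolation from the second moment is used in [3,4], and the bound $\zeta_p\ge\gamma$ for $p\ge2$ is of the kind given in [3]. The staged merging adapts the classical proof that coalescing particles come down from infinity, as in [13]. The iteration (23) is a fractional-moment argument of the type used for random cascades [14].

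We turn to the consequences. For $p\ge2$, Theorem 1 confines the anomaly to
$$(p-2)\Big(\frac\gamma2-D\Big)\le\frac p2\,\zeta_2-\zeta_p\le(p-2)\,\frac\gamma2 . \tag{25}$$
The lower bound increases strictly with $\wp$ for $p>2$, and it meets the upper bound at $\wp_c$. It is positive precisely when
$$\wp>\frac{2d-2+\xi}{\xi(\xi+2)} . \tag{26}$$
In two dimensions this reads $\wp>1/\xi$. In three dimensions it can be satisfied when $\xi>(\sqrt{17}-1)/2\simeq1.56$.

As an example, take a potential flow in the plane with $\xi=4/3$, which lies in the direct cascade regime. Then $D=2/21$ and $2/3\le\zeta_4\le6/7$, whereas normal scaling would give $4/3$.

The bound (17) also locates the fluctuations. Differences smaller than $\epsilon r^D$ contribute at most $\epsilon r^DS_1\le C\epsilon S_2$ to the second moment. By Markov's inequality, larger ones have probability at most $Cr^{\gamma-2D}/\epsilon$. Under (26), almost all of $S_2$ is therefore carried by a vanishing fraction of the volume.

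The limit (11) is extremal. By (15), (16), (18) and Jensen's inequality, for every $\wp<\wp_c$ and every $p>0$ the exponent $\zeta_p$ lies between the normal value $p\gamma/2$ and $\min\{pH,\gamma\}$. Compressibility thus drives the exponents of all orders to the largest possible deviation from normal scaling.

Finally, (10) describes a distinct phase inside the direct cascade. There $\zeta_p=p(\sigma+\gamma/2)$ exactly at low orders. These exponents depend on the regularity $\sigma$ of the forcing, so they are not universal. They also cannot be continued analytically to $\zeta_2=\gamma$.

For smooth forcing, $H=2-\xi/2>1$. Fix $1<H'<H$, and let $I_k(\mathbf x)$ be the average of $|\theta(\mathbf y)-\theta(\mathbf x)|^{p_0}$ over the Euclidean ball $|\mathbf y-\mathbf x|<2^{-k}$. By (10), the sum $\sum_k2^{kp_0H'}I_k(\mathbf x)$ has finite mean. Hence, almost surely, $I_k(\mathbf x)=O(2^{-kp_0H'})$ for almost every $\mathbf x$. By Chebyshev's inequality, the tracer then has zero approximate gradient almost everywhere. It nevertheless dissipates, since $d\langle\theta^2\rangle/d\tau=\chi(0)-g_0(\tau)/2$ is strictly less than the injection rate $\chi(0)$.

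In conclusion, the rate of Lagrangian separation bounds the spread of the tracer exponents in the compressible Kraichnan model. This proves anomalous scaling under the explicit condition (26). Near the collapse threshold it is complemented by exact low-order exponents and by the limit of the whole spectrum. We have not proved that the anomaly itself is monotone in $\wp$. The lower bound in (25) is not informative at the parameters simulated in [8], and we have not computed $\wp_0$.

&nbsp;

[1] R. H. Kraichnan, Phys. Rev. Lett. **72**, 1016 (1994).

[2] K. Gawędzki and A. Kupiainen, Phys. Rev. Lett. **75**, 3834 (1995); M. Chertkov, G. Falkovich, I. Kolokolov and V. Lebedev, Phys. Rev. E **52**, 4924 (1995).

[3] T. D. Drivas, L. Galeati and U. Pappalettera, arXiv:2509.10211.

[4] M. Bagnara and U. Pappalettera, arXiv:2612.46979.

[5] S. Armstrong and S. Zahedi, arXiv:2612.50939.

[6] K. Gawędzki and M. Vergassola, Physica D **138**, 63 (2000).

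[7] L. Ts. Adzhemyan and N. V. Antonov, Phys. Rev. E **58**, 7381 (1998); N. V. Antonov and J. Honkonen, Phys. Rev. E **63**, 036302 (2001).

[8] A. Celani, A. Lanotte and A. Mazzino, Phys. Rev. E **60**, R1138 (1999); arXiv:chao-dyn/9902011.

[9] W. E and E. Vanden-Eijnden, Proc. Natl. Acad. Sci. USA **97**, 8200 (2000).

[10] Y. Le Jan and O. Raimond, Ann. Probab. **30**, 826 (2002); **32**, 1247 (2004).

[11] D. Revuz and M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed. (Springer, 1999), Chaps. IV and XI; A. Göing-Jaeschke and M. Yor, Bernoulli **9**, 313 (2003).

[12] M. Vergassola and A. Mazzino, Phys. Rev. Lett. **79**, 1849 (1997).

[13] N. Berestycki, C. Garban and A. Sen, Ann. Probab. **43**, 3177 (2015).

[14] J.-P. Kahane and J. Peyrière, Adv. Math. **22**, 131 (1976).
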